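\documentclass[aip,cha]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Topological chaos from leaky ghost rods: a rigorous entropy bound for braided almost-cyclic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grover, Ross, Stremler and Kumar found numerically that braids of almost-cyclic sets bound the topological entropy of a flow from below, although the Thurston--Nielsen classification theorem does not apply to such sets. We prove a bound of this kind for smooth area-preserving maps of a disk or sphere. Suppose the almost-cyclic sets lie in disks that follow a pseudo-Anosov braid of dilatation $\lambda$ for $r$ periods, and that at most a fraction $\eps$ of their area leaks out per period. Then the entropy is at least $\log\lambda-C\lambda^{-1/\eps}$. The constants $r$ and $C$ depend only on the braid, and not on the flow or on the size and shape of the sets. The same bound holds for area-preserving homeomorphisms with dense periodic points, and in that class the exponent cannot be improved. As an application, when a braided periodic orbit is destroyed in a bifurcation, its entropy bound survives up to an error that vanishes to infinite order in the parameter.
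\end{abstract}
\maketitle

\begin{quotation}
Three rods that braid around one another in a two-dimensional fluid force material lines to grow exponentially. A coherent blob of fluid can imitate a rod, but it leaks, so a fold of dye that is hooked on it eventually slips off. We show that this slipping costs very little. If fluid stays in the blobs for about $M$ periods, and the blobs stay apart as they are advected, the stretching rate can fall short of the rate for solid rods only by an amount exponentially small in $M$. No estimate of velocity gradients is needed.
\end{quotation}

\section{Introduction}

The Thurston--Nielsen classification theorem (TNCT) turns a finite amount of information about a surface map into a lower bound on its topological entropy \cite{Thurston,FLP,CB}. If a finite invariant set traces out a pseudo-Anosov (PA) braid with dilatation $\lambda$, then the entropy is at least $\log\lambda$, whatever the map does elsewhere \cite{Bowen,Handel85}. Boyland, Aref and Stremler applied this to stirring with rods \cite{BAS}. Gouillart, Thiffeault and Finn replaced the rods by periodic orbits, which they called ghost rods \cite{GTF}.

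Suitable periodic orbits are often hard to find. Stremler, Ross, Grover and Kumar proposed using \emph{almost-cyclic sets} (ACSs) instead \cite{SRGK}. These are the components of an almost-invariant set, and they can be located from the transfer operator \cite{DJ}. Grover \emph{et al.}\ \cite{GRSK} followed such sets through a family of lid-driven cavity flows. They found PA braids on 3, 16, 13, 10 and 8 strands, each with entropy slightly below the computed entropy of the flow. As they stress, this is numerical evidence, because an ACS is not a puncture. Braiding exponents of aperiodic trajectories \cite{Thiffeault,BT} likewise give estimates of the entropy.

The closest rigorous results concern stability. Entropy is lower semicontinuous for smooth surface diffeomorphisms \cite{Katok}. Braids of periodic orbits survive Hofer-small perturbations \cite{AM,Hutchings}, with a stability radius recently quantified by Grunder \cite{Grunder}. Alves, Meiwes and Sohn prove robustness of entropy under deformations of small area \cite{AMS}. All of these start from a reference map, and the permitted perturbation depends on that map. We know of no earlier bound that is uniform over all flows and whose error is controlled by the leakage of the sets.

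Theorem~\ref{thm:main} gives such a bound. The obstacle is that a fold hooked on a leaking particle is eventually released. A long finger of material line then becomes contractible, so the usual homotopy argument can lose all the length it has gained. We instead cut the line at each fold just before its release. These folds are old, and hence rare, so there are few cuts. To bound the cost of a cut independently of the flow, we take the line from an invariant lamination, whose leaves cannot cross one another.

The accounting of losses at the ends of a line resembles bounded cancellation in free groups \cite{Cooper}. Straightening curves relative to orbits follows Handel \cite{Handel99}. An exponentially small loss of entropy is familiar from deleting a long word from a subshift \cite{Lind}.

Section~\ref{sec:acs} states the result and reduces it to a topological theorem, which is proved in Section~\ref{sec:lam}. Section~\ref{sec:pers} treats bifurcations and sharpness.

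\section{Braiding of almost-cyclic sets}\label{sec:acs}

\subsection{Cores, tubes and leakage}

Let $D$ be a sphere or a closed disk, with area $\mu$. We consider orientation-preserving maps $f$ of two kinds:
\begin{enumerate}
\item[(i)] a $C^\infty$ area-preserving diffeomorphism of the sphere, or its restriction to an invariant closed topological disk $D$;
\item[(ii)] an area-preserving homeomorphism of $D$ with dense periodic points.
\end{enumerate}
Class (i) includes the period map of an incompressible flow in a planar disk, with corners allowed, whose stream function extends smoothly past the walls. One cuts off the extension and regards a large planar region as part of a sphere. We write $h(f)$ for the topological entropy on $D$.

The \emph{leakage} of a measurable set $A$ of positive area is
\[
1-\frac{\mu(A\cap f^{-1}(A))}{\mu(A)},
\]
that is, one minus the invariance ratio used in Ref.~\onlinecite{GRSK}.

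Let $U_1,\dots,U_n$ be disjoint closed disks in the interior of $D$, called \emph{tubes}. Let $B_i\subset\Int U_i$ be closed disks, called \emph{cores}. Write $U$ and $B$ for their unions. The cores are \emph{confined for $r$ periods} if, for some permutation $\pi$,
\begin{equation}\label{eq:conf}
f^k(B_i)\subset\Int U_{\pi^k(i)},\qquad 0\le k\le r .
\end{equation}
Fluid may leave the cores, and after $r$ periods it may go anywhere.

A \emph{marking} is a set with one point inside each tube. Any two markings are identified by a homeomorphism supported in $U$, which is unique up to isotopy relative to the markings. If $X\subset B$ is a marking, so is $f(X)$. Then $f$, followed by this identification, defines a mapping class $\beta$ of $D$ with $n$ marked points, where twists about $\partial D$ are ignored. Since the cores are connected, $\beta$ does not depend on $X$. We call it the \emph{braid} of the cores.

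\begin{theorem}\label{thm:main}
Let $\beta$ be a PA braid with dilatation $\lambda$. There are constants $r$ and $C$, depending only on $\beta$, with the following property. Let $f$ be of class (i) or (ii), with cores that are confined for $r$ periods and have braid $\beta$.
\begin{enumerate}
\item[(a)] If, for each cycle of $\pi$, the cores of that cycle contain an orbit segment $z,f(z),\dots,f^M(z)$, then
\[
h(f)\ge\log\lambda-C\lambda^{-M}.
\]
\item[(b)] If, for each cycle of $\pi$, the cores of that cycle contain a set with leakage at most $\eps$, then
\[
h(f)\ge\log\lambda-C\lambda^{-1/\eps}.
\]
\end{enumerate}
\end{theorem}

The ACSs in (b) are the intersections of the leaking set with the individual cores. They need not be connected. Part (a) is a finite-time form of the Thurston--Nielsen bound.

\subsection{Reduction to long periodic orbits}

The topological content of Theorem~\ref{thm:main} is the following statement. The periodic points in it may have arbitrarily long period, and nothing is assumed about their orbits after they leave the cores.

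\begin{theorem}\label{thm:top}
For each PA braid $\beta$ there is $\Lambda_0$ with the following property. Let $F$ be an orientation-preserving homeomorphism of $D$, with cores that are confined for one period. Suppose their braid $b$ is a power of $\beta$ with dilatation $\Lambda\ge\Lambda_0$. Let $m\ge2$, and suppose there is a marking $X^0$ of periodic points such that $X^j=F^j(X^0)\subset\Int B$ for $0\le j\le m$. Then
\[
h(F)\ge\log\Lambda+\log(1-\Lambda^{1-m}).
\]
\end{theorem}

We use two results on class (i).

The first is the smooth closing lemma on the sphere, in the form proved by Edtmair and Hutchings \cite{EH} following Asaoka and Irie \cite{AI}. For any nonempty open set $V$, an arbitrarily $C^\infty$-small area-preserving perturbation supported in $V$ creates a periodic orbit that meets $V$.

The second is Newhouse's theorem, based on Yomdin's estimates, that metric entropy is jointly upper semicontinuous in the $C^\infty$ map and the invariant measure \cite{Newhouse,Yomdin}. By the variational principle, $\limsup h(f_k)\le h(f)$ whenever $f_k\to f$ in $C^\infty$ and all the maps preserve $D$.

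\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $r$ with $\lambda^r\ge\Lambda_0$. For (a), first suppose $M\ge n+2r-1$. Enlarge the cores slightly, so that the given segments lie in their interiors. Let $O_i$ be the open set of points of $\Int B_i$ whose next $M-n+1$ iterates lie in $\Int B$. Each $O_i$ is nonempty.

In class (ii), each $O_i$ contains a periodic point. In class (i), we arrange this by $n$ successive small perturbations, each supported in $O_i$ away from the periodic orbits already created. These preserve $D$, the confinement and the braid. By upper semicontinuity, it suffices to prove the bound for the perturbed maps.

Let $X^0$ consist of these periodic points, and put $m=\lfloor (M-n+1)/r\rfloor\ge2$ and $F=f^r$. Each step from $f^k(X^0)$ to $f^{k+1}(X^0)$, $k<r$, has class $\beta$, so the braid of $F$ is $\beta^r$. Since $r(m-1)\ge M-n-2r+2$, Theorem~\ref{thm:top} gives
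\begin{equation}\label{eq:explicit}
h(f)\ge\log\lambda+\frac1r\log\bigl(1-\lambda^{\,n+2r-2-M}\bigr).
\end{equation}
If $\lambda^{n+2r-2-M}\le\frac12$, use $\log(1-z)\ge-2z$. For all other $M$, use $h(f)\ge0$. This proves (a) with the constant $2\lambda^{n+2r-2}\max(1,\log\lambda)$.

For (b), the points of $A$ that leave $A$ within $M$ steps have area at most $M\eps\,\mu(A)$. So (a) applies for every $M<1/\eps$. Taking $M=\lceil1/\eps\rceil-1$ multiplies the constant by at most $\lambda$.
\end{proof}

\section{Stretching of an invariant lamination}\label{sec:lam}

This section proves Theorem~\ref{thm:top}. Let $P$ be the finite union of the orbits of $X^0$, and adjust the cores and tubes slightly so that their boundaries miss $P$. Give $\Sigma=\Int D\setminus P$ a complete hyperbolic metric with flaring ends.

Replace $B$, $F(B)$ and $U$ by isotopic unions of disks $B$, $B'$ and $U$ with geodesic boundaries. Then $B\cup B'\subset U$. After an isotopy relative to $P$ we have $F(B)=B'$, and the braid $b$ is unchanged. Note that $X^0,\dots,X^m\subset B$ and $X^1,\dots,X^{m+1}\subset B'$.

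Let $h$ be the entropy of the mapping class of $F$ on $\Sigma$. By the TNCT it is at most the entropy of the original map. Moreover, for every $\kappa>e^h$, the intersection number of the $t$th image of a fixed path between punctures with a fixed curve is $O(\kappa^t)$ \cite{FLP,Bowen}. We may assume
\begin{equation}\label{eq:small}
h<\log\Lambda .
\end{equation}

\subsection{Measuring arcs relative to the braid}

The PA representative of $\beta$ defines a flat metric on the marked surface, with horizontal unstable direction. By a \emph{class} we mean a homotopy class of paths between marked points. Equivalently, it is a pair of lifted marked points in the completed universal cover, taken up to deck transformations. It is trivial if the two points coincide.

Let $x(\alpha)$ and $y(\alpha)$ be the least horizontal and vertical variation of a path in the class $\alpha$. Both satisfy the triangle inequality, and
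\[
x(b\alpha)=\Lambda x(\alpha),\qquad y(b\alpha)=\Lambda^{-1}y(\alpha).
\]
Two lifted classes are \emph{linked} if their four ends are distinct and alternate on the circle at infinity. Let $i(\alpha,\delta)=i(\delta,\alpha)$ be the number of lifts of $\delta$ linked with a fixed lift of $\alpha$. The following estimate is proved in the Appendix.

\begin{lemma}\label{lem:flat}
There are $c_0,c>0$ and $K\ge1$, depending only on $\beta$, such that $x(\alpha)y(\alpha)\ge c_0$ for every nontrivial class, and for all classes
\[
i(\alpha,\delta)\ge c\,\bigl(x(\alpha)y(\delta)-K\,y(\alpha)x(\delta)\bigr).
\]
\end{lemma}

These inequalities are unchanged by rescaling $(x,y)\mapsto(sx,y/s)$ or by exchanging $x$ and $y$. We fix the constants
\begin{gather*}
a=\sqrt{c_0/K},\qquad C_1=\frac{4}{c\sqrt{c_0}},\qquad C_2=\max\Bigl(C_1,\frac{8}{ca}\Bigr),\\
E=2(KC_2+C_1),\qquad \Lambda_0=\max\Bigl(2K^2,\frac{4E}{a}+3\Bigr).
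\end{gather*}

For an interval of integers $I\subset[0,m+1]$, let $\tilde D_I$ be the universal cover of $\Int D\setminus\bigcup_{j\in I}X^j$. Each lifted tube contains exactly one lift of $B$ if $I\subset[0,m]$, and exactly one lift of $B'$ if $I\subset[1,m+1]$. A path $\gamma$ in $\Sigma$ with ends in $U$ determines two lifted tubes, its \emph{end tubes}. For $I=\{j\}$ they define a class $[\gamma]_j$, and we put $x_j(\gamma)=x([\gamma]_j)$.

Call two lifted tubes adjacent if they border the same component of the complement of all the lifted tubes. Let $d_I(\gamma)$ be the distance between the end tubes in this graph. The interior vertices of a shortest path in the graph are exactly the tubes that separate its ends. For $I\subset[0,m]$, the path $\gamma$ must therefore cross the lift of $B$ in each of these tubes, in order.

Both $x_j$ and $d_I$ are subadditive under concatenation and vanish on paths inside $U$. We also have four facts.
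\begin{enumerate}
\item[(F1)] If $\gamma$ has ends in $B$, $0\le j\le m$ and $I\subset[0,m]$, then $[F\gamma]_{j+1}=b[\gamma]_j$ and $d_{I+1}(F\gamma)=d_I(\gamma)$. This follows by lifting $F$, which takes lifts of $B$ to lifts of $B'$.
\item[(F2)] If $J\subset I$, then $d_J\le d_I$. Filling in punctures takes adjacent tubes to adjacent or equal tubes.
\item[(F3)] If $d_I(\gamma)\le1$, then $[\gamma]_j$ is the same for all $j\in I$. In this case $\gamma$ can be deformed off the interiors of the tubes, where the identifications of markings are supported.
\item[(F4)] If the interior of $\gamma$ misses $B$ and $I\subset[0,m]$, then $d_I(\gamma)\le1$, since no tube can separate its ends.
\end{enumerate}

\subsection{A uniform bound on arcs outside the cores}

Let $\cL$ be a family of disjoint simple curves in $\Sigma$. It will be either a geodesic lamination or a single closed curve transverse to $\partial B$ and $\partial B'$. An \emph{arc} is a compact subarc of a curve of $\cL$. It is \emph{$B$-free} if its interior misses $B$. A \emph{$B$-piece} is a $B$-free arc with both ends on $B$, and it is \emph{essential} if its class is nontrivial. We define $B'$-pieces in the same way. In this subsection all classes and lifts refer to $\tilde D_{\{1\}}$.

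\begin{lemma}\label{lem:wall}
Let $\{Y,Y'\}=\{B,B'\}$. Let $\alpha$ be an essential $Y$-piece whose lift meets $k$ lifts of $Y'$ outside its end tubes. Let $\delta$ be an arc with ends in $B\cup B'$ whose lift meets $Y$ only in its own end tubes. Then $i(\alpha,\delta)\le2k$. If $\delta$ is also a $Y$-piece, then $i(\alpha,\delta)=0$.
\end{lemma}

\begin{proof}
Suppose the lifts $\tilde\alpha$ and $\tilde\delta$ are linked. Extend each of their ends to the marked point, within a lift of $B$ or $B'$ containing that end, using $Y$ for $\alpha$. The extended paths must meet.

The four end tubes are distinct. So the extensions of $\tilde\alpha$, including its endpoints, miss $\tilde\delta$ and its extensions. If $\tilde\alpha$ meets $\tilde\delta$, the two lie on the same curve, and then $\tilde\delta\subset\tilde\alpha$. In every case, $\tilde\alpha$ meets one of the two lifts of $B$ or $B'$ in which $\tilde\delta$ ends. This cannot be a lift of $Y$. That proves the last assertion, and shows in particular that no two lifts of $\alpha$ are linked.

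It remains to see that each lifted tube is an end of at most two lifts of $\delta$ linked with $\tilde\alpha$. Use the upper half-plane, with this tube at infinity and its stabilizer generated by $z\mapsto z+1$. The ends of $\tilde\alpha$ differ by at most $1$, since $\tilde\alpha$ is not linked with its translate. The lifts of $\delta$ that end at infinity form two orbits of the translation. At most one lift in each orbit has its other end strictly between the ends of $\tilde\alpha$.
\end{proof}

Call $\cL$ \emph{compatible} if it has an essential $B$-piece, and the classes of its essential $B'$-pieces are exactly the images under $b$ of the classes of its essential $B$-pieces. This condition, the hypotheses of Theorem~\ref{thm:top} and the value of $h$ are all preserved by \emph{time reversal},
\[
(F,B,B',X^j,b,x,y)\longmapsto(F^{-1},B',B,X^{m+1-j},b^{-1},y,x).
\]

\begin{lemma}\label{lem:bound}
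Let $\cL$ be compatible. After possibly reversing time and rescaling $x$ and $y$, one of the following holds.
\begin{enumerate}
\item[(A)] The lift of every essential $B'$-piece meets at least $2\Lambda$ lifts of $B$ outside its end tubes.
\item[(B)] Every essential $B$-piece has $x\ge a$, and every $B$-free arc with ends in $B\cup B'$ has $x\le E$.
\end{enumerate}
In either case, every essential $B'$-piece contains at least two essential $B$-pieces.
\end{lemma}

\begin{proof}
Suppose every essential piece of each kind contained two essential pieces of the other kind. Then one compact arc would contain arbitrarily many pieces, which is impossible. So, reversing time if necessary, there is an essential $B$-piece $\alpha_0$ containing at most one essential $B'$-piece. Its lift meets at most two lifts of $B'$. Rescale so that $x(\alpha_0)=y(\alpha_0)\ge\sqrt{c_0}$.

For a $B$-free arc $\delta$ with ends in $B\cup B'$, Lemma~\ref{lem:wall} gives $i(\delta,\alpha_0)\le4$. By Lemma~\ref{lem:flat},
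\begin{equation}\label{eq:delta}
x(\delta)\le K\,y(\delta)+C_1 .
\end{equation}
For an essential $B$-piece $\alpha$ we have $i(\alpha_0,\alpha)=0$. Hence
\begin{equation}\label{eq:alpha}
y(\alpha)\le K\,x(\alpha),\qquad x(\alpha)\ge a .
\end{equation}

No essential $B'$-piece is $B$-free. Indeed, applying \eqref{eq:delta} to its class $b\alpha$ would give $(\Lambda-K^2/\Lambda)\,x(\alpha)\le C_1$, whereas the left side is at least $\Lambda a/2>C_1$.

It follows that the lift of a $B$-free arc meets at most one lift of $B'$. Call a $B$-free arc with ends in $B\cup B'$ \emph{clean} if its lift meets $B'$ only in its end tubes. Cutting at a point of $B'$ shows that every $B$-free arc with ends in $B\cup B'$ is a union of at most two clean arcs.

If every clean arc has $y<C_2$, then \eqref{eq:delta} and \eqref{eq:alpha} give (B). Otherwise some clean arc $\delta$ has $y(\delta)\ge C_2$, and so $x(\delta)\le(K+1)y(\delta)$. For every essential $B$-piece $\alpha$,
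\[
i(b\alpha,\delta)\ge c\,x(\alpha)\,y(\delta)\Bigl(\Lambda-\frac{K^2(K+1)}{\Lambda}\Bigr)\ge\frac{c\,a\,C_2\,\Lambda}{2}\ge4\Lambda .
\]
Lemma~\ref{lem:wall} with $Y=B'$ now gives (A).

The last assertion is immediate in case (A). In case (B), an essential $B'$-piece has $x\ge\Lambda a>4E$. If it contains $k$ essential $B$-pieces, then subadditivity gives $x\le(k+2)E$, so $k\ge2$.
\end{proof}

\subsection{Existence of an essential piece}

From now on, $\cL$ denotes the union of the canonical reducing curves of $F$ on $\Sigma$ and the unstable geodesic laminations of its PA components \cite{CB}. It is invariant under the action of $F$ on geodesics.

\begin{lemma}\label{lem:exist}
Under assumption \eqref{eq:small}, $\cL$ has an essential $B$-piece.
\end{lemma}

\begin{proof}
Suppose not. If $D$ is a disk, collapse its boundary to an additional marked point $\infty$. There are at least four marked points, since $b$ is PA. Call a disk a \emph{hull} of $B_i$ if it contains $B_i$ and misses $\infty$ and the other cores.

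A reducing curve that misses $B$ has the same class relative to $X^0$ and to $X^1$. One that meets $B$ has only inessential pieces, so it lies in a hull and is trivial or peripheral relative to both markings. The essential classes represented by reducing curves are therefore the same for $X^0$ and $X^1$. Since $F$ permutes the reducing curves, this finite set of classes is invariant under $b$. Hence it is empty.

Each reducing curve thus has a small side, containing at most one marked point, and this is the same side for $X^0$ and $X^1$. Small sides are nested or disjoint, and $F$ permutes them up to isotopy. Removing them and the flaring ends leaves a single invariant component $\Sigma_0$ of the Thurston--Nielsen decomposition. Call its complementary disks \emph{beads}. Each bead contains at most one marked point, and a bead that meets $B$ lies in a hull of one core.

\emph{The PA case.} Let $\cL_0$ be the unstable lamination on $\Sigma_0$.

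Suppose first that $\partial B$ meets the interior of $\Sigma_0$. Since $\cL_0$ is filling and minimal, every half-leaf crosses $\partial B$ infinitely often. All pieces are inessential, so each leaf lifted to $\tilde D_{\{0\}}$ meets exactly one lift of $B$, and nearby leaves meet the same lift. The fundamental group of a thin neighborhood of $\cL_0$ therefore maps into the cyclic stabilizer of that lift. But this group surjects onto $\pi_1(\Sigma_0)$, which surjects onto the noncyclic group $\pi_1(\Int D\setminus X^0)$. This is a contradiction.

So $\partial B$ misses the interior of $\Sigma_0$, and each core lies in its own bead. Because $X^0$ and $X^1$ both lie in the cores, $F$ permutes these $n$ beads. Collapsing them and forgetting the other punctures of $P$ yields the class $b$. This operation cannot increase entropy, so $h\ge\log\Lambda$, contrary to \eqref{eq:small}.

\emph{The finite-order case.} On $\Sigma_0$, the class of $F$ is realized by a rotation of the sphere. If the rotation is nontrivial, then $\infty$, when present, lies in a polar bead, and at least two beads containing points of $X^0$ are not polar. Choose a simple closed curve $\Gamma$ around the axis that passes through the orbits of these two beads and is invariant outside the beads. If the rotation is trivial, take any simple closed curve through two beads containing points of $X^0$.

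Straighten the \emph{edges} of $\Gamma$, meaning its arcs between consecutive beads, to geodesics perpendicular to the boundary. If two edges then coincide, keep nearby parallel copies. Route $\Gamma$ through each of its beads so that it meets $B$ if the bead does, and meets $B'$ if the bead does. Since $\Gamma$ meets two cores, it has an essential $B$-piece.

Going along $\Gamma$, list the beads that meet $B$. Between them, list the crossings of each edge by those lifts of $B$ to the hyperbolic plane that separate the two lifted beads at its ends. Any other lift of $B$ that crosses the edge also enters one of these two beads. That bead lies in a hull, so such crossings, and the route inside the bead, produce only inessential pieces. The essential $B$-pieces of $\Gamma$ therefore correspond to the pairs of consecutive entries that are joined by a nontrivial class.

The list and these classes depend only on isotopy data, and $F$ carries them to the corresponding data for $B'$. Hence $\Gamma$ is compatible, and it has equally many essential $B$-pieces and $B'$-pieces. By Lemma~\ref{lem:bound}, every essential piece of one kind contains at least two of the other kind. This contradicts the equality of the counts.
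\end{proof}

\subsection{Stretching, trimming and cutting}

Fix a lift of $F$ to the hyperbolic plane covering $\Sigma$. A \emph{visit} is the intersection of a lifted leaf with a lift of $B$. These lifts are convex, so a visit is connected. A \emph{segment} $\gamma$ runs along a leaf from the end of one visit to the beginning of a later one.

The geodesic image of the leaf crosses the corresponding lifts of $B'$ in the same order. Let $F_\sharp\gamma$ be the corresponding arc of that geodesic. It joins the same lifts of $B'$ as $F(\gamma)$, so it satisfies (F1). Together with Lemma~\ref{lem:exist}, this shows that $\cL$ is compatible. We apply Lemma~\ref{lem:bound}, reversing time if necessary. Only the invariance of $\cL$ is used below.

To \emph{trim} $F_\sharp\gamma$, consider its visits to $B$ outside the two lifts of $U$ that contain its ends. Let $T\gamma$ be the segment from the first such visit to the last, or the empty set if there are fewer than two. By convexity, the part removed consists of paths inside $U$ and at most two $B$-free arcs with ends in $B\cup B'$. The operation $T$ preserves inclusion of segments and disjointness of their interiors.

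Choose an essential $B$-piece $\gamma_0$, and let $Q_t$ be the number of essential $B$-pieces in $\gamma_t=T^t\gamma_0$. We claim that
\begin{equation}\label{eq:growth}
Q_t=O(\kappa^t)\quad\text{for every }\kappa>e^h .
\end{equation}
The boundary geodesics of $B$ through the ends of $\gamma_t$ cut off two disjoint half-planes $H_t^\pm$ that do not contain its interior. Trimming moves each end to a boundary geodesic in a different lift of $U$. Hence $H_{t+1}^\pm$ contains the geodesic image of $H_t^\pm$. Fix a path between punctures whose lift runs from $H_0^-$ to $H_0^+$. Its $t$th image crosses every boundary geodesic of $B$ that $\gamma_t$ crosses. This proves \eqref{eq:growth}.

In case (A) of Lemma~\ref{lem:bound}, $T\alpha$ contains at least $2\Lambda-1\ge\Lambda$ essential pieces for each essential piece $\alpha$. Then $Q_t\ge\Lambda^t$, which contradicts \eqref{eq:small} and \eqref{eq:growth}. So case (B) holds.

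Put $I_k=[k,m]$ for $0\le k\le m-1$. For a segment $\gamma$, facts (F1)--(F4) give
\begin{align}
x_m(T\gamma)&\ge\Lambda\,x_{m-1}(\gamma)-2E,\label{eq:len}\\
d_{I_{k+1}}(T\gamma)&\le d_{I_k}(\gamma)+2,\qquad 0\le k\le m-2.\label{eq:dist}
\end{align}
In \eqref{eq:len}, each removed $B$-free arc has $x_m=x_1\le E$. In \eqref{eq:dist}, each moves an end tube by distance at most one, and $I_{k+1}\subset I_k+1$.

To iterate \eqref{eq:len} we must convert $x_m$ back into $x_{m-1}$. This is the purpose of cutting.

\begin{lemma}\label{lem:cut}
A segment $\gamma$ with $d_{I_{m-1}}(\gamma)\ge1$ can be cut at visits into segments $\gamma'$ with $d_{I_{m-1}}(\gamma')=1$, in such a way that $\sum d_{I_k}(\gamma')=d_{I_k}(\gamma)$ for every $k$.
\end{lemma}

\begin{proof}
Choose, in order, one visit of $\gamma$ to each interior vertex of the shortest path for $d_{I_0}$. This shortest path maps to a walk in the graph for $I_1$, with the correct endpoints. The walk passes through all the separating vertices there, in order. Retain one of the chosen visits for each of them, and continue in the same way through $I_2,\dots,I_{m-1}$. The visits retained at the end lie, in order, on all $m$ shortest paths. Cutting at them makes every distance additive.
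\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:top}]
Fix $\kappa$ with $e^h<\kappa<\Lambda$. By \eqref{eq:growth}, $Q_t\kappa^{-t}$ attains its maximum at some time $t_0$. Put $N_0=Q_{t_0}\ge1$. Then
\begin{equation}\label{eq:max}
Q_{t_0+t}\le N_0\,\kappa^t,\qquad t\ge0 .
\end{equation}

Let $\cF_0$ be the family of essential pieces of $\gamma_{t_0}$. To obtain $\cF_{t+1}$ from $\cF_t$, apply $T$ to each member, discard those with $d_{I_{m-1}}=0$, and cut the others by Lemma~\ref{lem:cut}. The members of $\cF_t$ are non-overlapping segments of $\gamma_{t_0+t}$. Define
\[
N_t=\#\cF_t,\qquad S_t=\sum_{\gamma\in\cF_t}x_{m-1}(\gamma),\qquad R_k(t)=\sum_{\gamma\in\cF_t}d_{I_k}(\gamma).
\]
Then $R_{m-1}(t)=N_t$, $R_k(0)=N_0$ and $S_0\ge aN_0$. By subadditivity and \eqref{eq:max},
\begin{equation}\label{eq:upper}
N_t\le R_0(t)\le N_0\kappa^t,\qquad S_t\le EN_0\kappa^t .
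\end{equation}

By (F3), $x_{m-1}=x_m$ on each member of $\cF_{t+1}$. The discarded segments have $x_m=0$, and cutting cannot decrease the sum of $x_m$. So \eqref{eq:len} gives
\begin{equation}\label{eq:S}
S_{t+1}\ge\Lambda S_t-2EN_t .
\end{equation}
Similarly, \eqref{eq:dist} and Lemma~\ref{lem:cut} give $R_{k+1}(t+1)\le R_k(t)+2N_t$. Follow this inequality back from $k=m-1$ until $k=0$ or $t=0$, and use \eqref{eq:upper}:
\begin{equation}\label{eq:N}
N_t\le N_0\,\kappa^{\max(t-m+1,\,0)}+2\sum_{u<t}N_u .
\end{equation}
The delay of $m-1$ steps in the first term expresses the fact that only old folds are cut.

Let $Z=\sum_{t\ge0}N_t\Lambda^{-t}$, which is finite by \eqref{eq:upper}, and put
\[
\eta=\frac{\Lambda^{1-m}}{1-\kappa/\Lambda}.
\]
Summing \eqref{eq:N} against $\Lambda^{-t}$ gives
\[
Z\le N_0\Bigl(\frac{\Lambda}{\Lambda-1}+\eta\Bigr)+\frac{2Z}{\Lambda-1},
\qquad\text{so}\qquad
Z\le\frac{\Lambda(1+\eta)}{\Lambda-3}\,N_0 .
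\]
By \eqref{eq:S}, $\Lambda^{-t}S_t\ge S_0-2EZ/\Lambda$. The left side tends to zero by \eqref{eq:upper}. Since $\Lambda-3\ge4E/a$,
\[
aN_0\le S_0\le\frac{2E(1+\eta)}{\Lambda-3}\,N_0\le\frac{1+\eta}{2}\,aN_0 .
\]
Thus $\eta\ge1$, which says $\kappa\ge\Lambda(1-\Lambda^{1-m})$. Let $\kappa$ decrease to $e^h$.
\end{proof}

\section{Persistence and sharpness of the lower bound}\label{sec:pers}

\subsection{Perturbation of a periodic braid}

\begin{corollary}\label{cor:bif}
Let $f_\tau$ be a smooth family of maps of class (i) on a fixed domain $D$. Suppose $f_{\tau_0}$ has an interior periodic orbit whose braid is PA with dilatation $\lambda$. Then there are $C',c'>0$ such that, for $\tau\ne\tau_0$ near $\tau_0$,
\[
h(f_\tau)\ge\log\lambda-C'\exp\bigl(-c'|\tau-\tau_0|^{-1/4}\bigr).
\]
\end{corollary}

\begin{proof}
Take small disjoint tubes around the points of the orbit, and much smaller cores. They are confined for $r$ periods at $\tau_0$, and hence for nearby $\tau$, with the same braid.

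Put $\Delta=|\tau-\tau_0|$. In coordinates centered at a point of the orbit, the return map is $z\mapsto Lz+O(\Delta+|z|^2)$, with $\det L=1$. If $1$ is not an eigenvalue of $L$, the orbit persists and the TNCT applies. Otherwise $L$ is unipotent, so $\|L^k\|=O(k)$. The iterates $z_k$ of the origin then satisfy
\[
|z_k|\le C_3k^2\Bigl(\Delta+\max_{j<k}|z_j|^2\Bigr)
\]
for a constant $C_3$. By induction, $|z_k|\le\Delta^{1/2}$ for $k\le(2C_3)^{-1/2}\Delta^{-1/4}$. Apply Theorem~\ref{thm:main}(a).
\end{proof}

The cavity flow of Ref.~\onlinecite{GRSK} is such a family, with the switching period $\tau_f$ as parameter. Its two stream functions extend smoothly to the plane and vanish on the walls. In its reference case, $\tau_f=1$, there is a period-three orbit with braid $\sigma_1^{-1}\sigma_2$, which is reported to disappear for $\tau_f<1$. Given that reference orbit, Corollary~\ref{cor:bif} yields
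\[
h\ge\log\frac{3+\sqrt5}{2}-C'\exp\bigl(-c'(1-\tau_f)^{-1/4}\bigr)
\]
for $\tau_f$ slightly below $1$. The three-strand bound therefore outlives the orbit to all orders in $1-\tau_f$.

The published braids are consistent with the rate in Theorem~\ref{thm:main}. For $N=10,13,16$ strands, their tabulated entropies lie $0.026$, $0.006$ and $0.001$ below the three-strand value. About one strand changes group in each half-period, which suggests $\eps\approx2/N$. The corresponding values of $3\lambda^{-1/\eps}$ are $0.024$, $0.006$ and $0.001$. This comparison is only an observation and plays no part in the proofs.

\subsection{Optimality of the exponent}

\begin{proposition}\label{prop:sharp}
There is a PA braid on five strands in the sphere, with dilatation $\lambda\approx1.722$, that has the following property. For every $r$ there is $c'>0$ such that, for all large $M$ and $\eps=1/(M+1)$, some map of class (ii) satisfies the hypotheses of Theorem~\ref{thm:main}(b) and has
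\[
h(f)\le\log\lambda-c'\lambda^{-1/\eps}.
\]
\end{proposition}

\begin{proof}
Let $g_t(z)=1-t|z|$ be the tent map, restricted to its dynamical core, for $\sqrt2<t\le2$. Boyland, de Carvalho and Hall \cite{BCH,BCH2} construct a continuous family of sphere homeomorphisms $\chi_t$ with the following properties.
\begin{itemize}
\item Each $\chi_t$ is a factor of the shift on backward orbits of $g_t$. The factor map is jointly continuous in $t$ and the backward orbit.
\item Each $\chi_t$ is transitive, has dense periodic points and has entropy $\log t$.
\item Each $\chi_t$ preserves a nonatomic probability measure of full support. By the Oxtoby--Ulam theorem \cite{OU}, it is conjugate to a map of class (ii).
\end{itemize}
Let $\lambda\approx1.722$ be the largest real root of $t^4-t^3-t^2-t+1$. At $t=\lambda$ the critical point has period five, and $\chi_\lambda$ is PA relative to the image of this orbit, with dilatation $\lambda$ \cite{BCH,dCH}. Choose tubes and cores around these five points that are confined for $r$ periods for all $t$ near $\lambda$.

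By joint continuity there are $\theta>0$ and $k_0$ with the following property for $t$ near $\lambda$. If the first $k_0$ coordinates of a backward orbit of $g_t$ are $\theta$-close to those of a backward orbit along the critical cycle of $g_\lambda$, then its image lies in $\Int B$.

For $t\le\lambda$, induction gives
\[
|g_t^k(0)-g_\lambda^k(0)|\le\frac{(\lambda-t)\lambda^k}{\lambda-1}.
\]
Take $t=\lambda-\theta(\lambda-1)\lambda^{-k_0-M}$. The iterates numbered $k_0,\dots,k_0+M$ of the critical point then give an orbit segment of $\chi_t$ with $M+1$ points in $\Int B$.

By transitivity, we may move its initial point slightly to a nonperiodic point. For a small neighborhood $V$ of that point, the sets $V,\chi_t(V),\dots,\chi_t^M(V)$ are disjoint and lie in $B$. Their union has leakage at most $1/(M+1)$. Finally, $h(\chi_t)=\log t\le\log\lambda-(\lambda-t)/\lambda$, which is the stated bound.
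\end{proof}

Some confinement hypothesis is also necessary. Let $f$ be a rotation of a round disk through a small angle, so that $h(f)=0$. Choose a small disk $W$ whose images $W_k=f^k(W)$, $0\le k\le M+1$, are disjoint. Choose $n$ points of $W$ at different radii, and enclose their orbit segments in thin circular strips.

Let $g$ be supported in $W$ and represent any given braid $\beta$ on these points. Deform the strips by the homeomorphism that equals $f^kg^{-k}f^{-k}$ on each $W_k$ and is the identity elsewhere. Relative to the resulting tubes, each step of the orbit segments has class $\beta$. Small neighborhoods of the segments form a set with leakage at most $1/(M+1)$. Thus small leakage and braiding of sample trajectories do not by themselves force chaos.

\section{Conclusions and Future Directions}

Confined almost-cyclic sets obey a Thurston--Nielsen bound whose error is exponentially small in the reciprocal of the leakage. The constants are determined by the braid alone. The hypotheses involve only finitely many iterates of a few disks, together with either one invariance ratio or one orbit segment for each cycle.

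Several questions remain open. The confinement time $r$ comes from the constants in Lemma~\ref{lem:flat}, which we have not optimized, and we do not know whether $r=1$ always suffices. We have not checked confinement for the 8- to 16-strand sets of Ref.~\onlinecite{GRSK}, which would require computation. Optimality of the exponent is proved for one braid and in class (ii), not for smooth maps. Finally, the invariant lamination relies on time-periodicity, so coherent sets in aperiodic flows will need a different argument.

\appendix
\section{Intersections in the flat metric}

We prove Lemma~\ref{lem:flat}. Let $\varphi$ be the PA representative of $\beta$ on the sphere, with $\partial D$ collapsed to a marked point if $D$ is a disk. Count all marked points as singular points. A \emph{saddle connection} is a straight segment between singular points with none in its interior. No saddle connection is horizontal or vertical, and every infinite half-leaf of either foliation is dense \cite{FLP}.

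The completed universal cover is a CAT(0) space. Each nontrivial class has a unique geodesic representative. It is a concatenation of saddle connections, and it minimizes both horizontal and vertical variation \cite{Strebel}. Thus $x$ and $y$ are sums over these saddle connections.

Let $\ell_0$ be the length of a shortest saddle connection. For any saddle connection $s$, a power of $\varphi$ brings $x(s)/y(s)$ into $[1,\lambda^2]$ without changing $x(s)y(s)$. Hence $x(s)y(s)\ge c_0:=\ell_0^2/(2\lambda^2)$. This proves the first assertion.

Fix a small embedded square $W$ with horizontal and vertical sides and no singular points. There are $\ell,\theta>0$ such that every nonsingular straight segment with horizontal extent $\ell$ and slope of magnitude at most $\theta$ crosses $W$ from left to right.

Indeed, otherwise counterexamples with $\ell\to\infty$ and $\theta\to0$ would have a horizontal ray as a limit. This ray passes through at most one singular point, so it contains a dense half-leaf. The half-leaf crosses the middle of $W$, and then so do the approximating segments, a contradiction. We may choose $\ell$ and $\theta$ so that the same statement holds with the two directions exchanged.

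Choose $K\ge1$ so large that $\sqrt K/\lambda\ge\max(1/\theta,\ell^2/c_0)$. Suppose saddle connections $s$ and $s'$ satisfy $x(s)y(s')\ge K\,y(s)x(s')$. After applying a power of $\varphi$, which changes neither side, both $x(s)/y(s)$ and $y(s')/x(s')$ are at least $\sqrt K/\lambda$. Then $s$ is nearly horizontal with $x(s)\ge\ell$, and $s'$ is nearly vertical with $y(s')\ge\ell$. They cross in $W$ at least
\[
\lfloor x(s)/\ell\rfloor\,\lfloor y(s')/\ell\rfloor\ge c\,x(s)y(s')
\]
times, where $c=1/(4\ell^2)$. Consequently any two saddle connections have at least $c\,(x(s)y(s')-K\,y(s)x(s'))$ transverse interior crossings.

Sum this over the saddle connections $s$ of $\alpha$ and $s'$ of $\delta$. Two lifted geodesics that cross transversely at a regular point meet nowhere else, by uniqueness of geodesics, so their ends are linked. Distinct crossings therefore give distinct linked pairs of lifts. This proves the second assertion. \hfill$\square$

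\end{document}
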